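\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[font=footnotesize]{caption}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{restated}{Theorem 1}

\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt}}

\title{A Short Proof of a Packing Theorem\\ for Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston, Nie, Verstra\"ete, and Wesolek proved that plane copies of the
triangle, of the $4$-cycle, and of the $4$-cycle with a chord asymptotically pack
every sequence of complete geometric graphs, and that at most three other planar
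Hamiltonian graphs have this property. We give a short, self-contained proof of
their theorem. The negative part follows from one assignment of the weights $0$,
$1$, and $2$ to the edges of a convex drawing. The packings by $4$-cycles, with
and without a chord, are both read off from longest perfect matchings. In
particular, every complete geometric graph on six points splits into three plane
$4$-cycles with a chord.
\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, a \emph{$G$-packing} of $H$ is a family of copies of $G$
in $H$, no two of which share an edge. The packing \emph{misses} the edges that
lie in none of these copies, and it is \emph{perfect} if it misses no edge. We
write $e(G)$ for the number of edges of $G$.

Kirkman~\cite{Kirkman} determined when $K_n$ has a perfect packing by triangles.
Erd\H{o}s and Hanani~\cite{EH} showed, for each fixed $r$, that some
$K_r$-packing of $K_n$ misses only $o(n^2)$ edges. Wilson~\cite{Wilson} later
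found perfect $K_r$-packings for all large $n$ that satisfy the obvious
divisibility conditions. This note concerns the variant in which $K_n$ is drawn
with straight edges and each copy of $G$ must be free of crossings.

\subsection{Geometric Graphs}

In a \emph{geometric graph}, or \emph{drawing}, the vertices are points of the
plane, no three collinear, and the edges are straight segments. A drawing without
crossing edges is \emph{plane}. Note that edges with a common endpoint never
cross. Following~\cite{CNVW}, we write $\P(G)$ for the set of plane drawings of
$G$. A \emph{$\P(G)$-packing} of a drawing is a $G$-packing in which each copy is
plane; different copies may cross each other. We call $\P(G)$
\emph{geometric-packable} if, for every choice of drawings $D_n$ of $K_n$, there
are $\P(G)$-packings of $D_n$ that miss $o(n^2)$ edges.

Let $\Theta_1$ be the triangulated quadrilateral and $\Theta_2$ the triangulated
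pentagon. The three chords of a triangulated hexagon form a path, a star, or a
triangle. In the first two cases we call the graph $\Theta_3$ and $\Theta_4$,
respectively; see Figure~\ref{fig:theta}. Our purpose is to give a simpler proof
of the main theorem of Cranston, Nie, Verstra\"ete, and Wesolek.

\begin{thm}[{\cite[Theorem 1]{CNVW}}]\label{thm:main}
The sets $\P(C_3)$, $\P(C_4)$, and $\P(\Theta_1)$ are geometric-packable. If $G$
is any planar Hamiltonian graph for which $\P(G)$ is geometric-packable, then
$G\in\{C_3,C_4,\Theta_1,\Theta_2,\Theta_3,\Theta_4\}$.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\begin{scope}
\draw (45:1)--(135:1)--(225:1)--(315:1)--cycle (135:1)--(315:1);
\foreach \a in {45,135,225,315} \node[vx] at (\a:1) {};
\node at (0,-1.35) {$\Theta_1$};
\end{scope}
\begin{scope}[xshift=3.2cm]
\draw (90:1)--(162:1)--(234:1)--(306:1)--(18:1)--cycle (234:1)--(90:1)--(306:1);
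\foreach \a in {18,90,162,234,306} \node[vx] at (\a:1) {};
\node at (0,-1.35) {$\Theta_2$};
\end{scope}
\begin{scope}[xshift=6.4cm]
\draw (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle
      (240:1)--(120:1)--(300:1)--(60:1);
\foreach \a in {0,60,...,300} \node[vx] at (\a:1) {};
\node at (0,-1.35) {$\Theta_3$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle
      (240:1)--(120:1)--(300:1) (120:1)--(0:1);
\foreach \a in {0,60,...,300} \node[vx] at (\a:1) {};
\node at (0,-1.35) {$\Theta_4$};
\end{scope}
\end{tikzpicture}
\caption{The graphs $\Theta_1,\dots,\Theta_4$.}
\label{fig:theta}
\end{figure}

\subsection{Convex Drawings and Longest Matchings}

The proof in~\cite{CNVW} is the only earlier proof of Theorem~\ref{thm:main} that
we know. Subsequent work of Nie, Surya, and Zeng~\cite{NSZ} packs many more
graphs, but its geometric results concern only points in convex position.

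For the negative part, the authors of~\cite{CNVW} attach to each edge of $G$ its
limiting average length along a subsequence of packings of convex drawings. They
then derive two families of inequalities for these limits, one of them by
comparison with the shortest edges of $K_n$. We keep their idea that a convex
polygon has bounded total length, including its application to a hexagon with an
inscribed triangle. However, we measure length coarsely, by cutting the circle
into five arcs. A single count of the total then excludes every graph that must
be excluded, with no limiting averages and no estimate for the shortest edges.

For the positive part, they give three separate arguments: Kirkman's theorem for
$C_3$, repeated removal of the ends of a halving edge for $C_4$, and a recursion
based on the Ham Sandwich Theorem for $\Theta_1$. We use one geometric fact, which
follows from the triangle inequality: any two edges of a longest perfect matching
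are joined by a plane $4$-cycle. Applied to all the points, this gives the packing
for $C_4$ in one step. Applied to six points, it splits \emph{every} drawing of
$K_6$ into three plane copies of $\Theta_1$. Thus $C_3$ and $\Theta_1$ require only
a packing of the abstract graph $K_n$ by cliques, chosen without regard to the
drawing. We include the few lines that construct such a packing, so the proof
relies on no quoted theorem.

Several of these ingredients are known. The property of longest matchings appears,
in different words, in Bereg et al.~\cite[Section~3]{Bereg}; see also the stabbing
families of Evans and Saeedi~\cite{ES}. As decompositions of abstract graphs, the
ones we use are standard in design theory. For convex drawings, the reduction to a
clique of fixed size occurs in a footnote of~\cite{CNVW} and in~\cite{NSZ}. What we
add is the five-arc count, and the observation that a longest matching makes the
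standard decompositions plane in every drawing.

Section~\ref{sec:negative} contains the count. In Section~\ref{sec:proof} we build
the packings and prove Theorem~\ref{thm:main}. Section~\ref{sec:remarks} records
some further consequences and a question.

\section{Nonpackable Hamiltonian Graphs}\label{sec:negative}

Let $\K_n$ be the drawing of $K_n$ on $n$ equally spaced points of a circle. In
this section we show that a good packing of $\K_n$ needs a heavy copy of $G$, and
then we determine which graphs can have one.

\subsection{A Weight Condition for Packability}

Let $n=5m$. Place five marks on the circle, away from the vertices, that cut it
into consecutive arcs $A_0,\dots,A_4$ with $m$ vertices each. An edge with ends in
$A_i$ and $A_j$ receives the \emph{weight}
\[
\min\{|i-j|,\ 5-|i-j|\}\in\{0,1,2\}.
\]
This is the least number of marks passed in walking along the circle from one end
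of the edge to the other. Let $w(F)$ be the total weight of a subgraph $F$. Five
pairs of arcs give weight $1$ and five give weight $2$, so
$w(\K_n)=15m^2=3n^2/5$. Moreover,
\begin{equation}\label{eq:polygon}
w(C)\le 5\quad\text{for every convex polygon $C$ in $\K_n$,}
\end{equation}
because one walk around the circle visits the vertices of $C$ in order and passes
five marks.

\begin{lem}\label{lem:heavy}
If $\P(G)$ is geometric-packable, then some $\K_{5m}$ contains a plane copy $F$ of
$G$ with $5w(F)\ge 6e(F)$.
\end{lem}

\begin{proof}
Suppose not, and let $e=e(G)$ and $n=5m$. Since weights are integers, each plane
copy of $G$ in $\K_n$ has weight at most $(6e-1)/5$. A $\P(G)$-packing has at most
$n^2/(2e)$ members, so the edges that it misses have total weight at least
\[
\frac{3n^2}{5}-\frac{n^2}{2e}\cdot\frac{6e-1}{5}=\frac{n^2}{10e}.
\]
Hence it misses at least $n^2/(20e)$ edges. This holds for every $m$, a
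contradiction.
\end{proof}

\subsection{Application to Hamiltonian Graphs}

\begin{prop}\label{prop:list}
Let $F$ be a plane Hamiltonian subgraph of $\K_{5m}$ with $5w(F)\ge 6e(F)$. Then
$F$ is a copy of $C_3$, $C_4$, $\Theta_1$, $\Theta_2$, $\Theta_3$, or $\Theta_4$.
\end{prop}

\begin{proof}
Let $C$ be a Hamiltonian cycle of $F$, with $k$ edges, and let $c=e(F)-k$. No edge
$xy$ of $C$ has vertices of $F$ on both sides, since otherwise the path
$C-\{x,y\}$ would cross it. So $C$ is a convex polygon. The other edges of $F$ are
noncrossing chords of $C$; thus $c\le k-3$, with equality exactly when they
triangulate $C$. By~\eqref{eq:polygon} we have $6(k+c)\le 5w(F)\le 5(5+2c)$, and
therefore
\[
6k-25\le 4c\le 4k-12.
\]
It follows that $k\le 6$. If $k\le4$, then $F$ is $C_3$, $C_4$, or $\Theta_1$. If
$k=5$, then $c=2$ and $F$ is $\Theta_2$. If $k=6$, then $c=3$. In this last case
the chords do not form a triangle, since two applications of~\eqref{eq:polygon}
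would give $5w(F)\le 50<54=6e(F)$. So $F$ is $\Theta_3$ or $\Theta_4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The packings come from two lemmas, one geometric and one combinatorial. For edges
$aa'$ and $bb'$ with no common endpoint, let $Q(aa',bb')$ be the $4$-cycle
$aba'b'$. It consists of all four edges between $\{a,a'\}$ and $\{b,b'\}$. A perfect
matching of a drawing is \emph{longest} if it maximizes the sum of the Euclidean
lengths of its edges.

\begin{lem}\label{lem:matching}
If $M$ is a longest perfect matching in a drawing of a complete graph of even
order, then $Q(f,g)$ is plane for all distinct $f,g\in M$.
\end{lem}

\begin{proof}
Suppose that two edges of $Q(f,g)$ cross at a point $x$. They have no common
endpoint, so we may write $f=aa'$ and $g=bb'$ in such a way that the crossing edges
are $ab$ and $a'b'$. Then
\[
|aa'|+|bb'|<\bigl(|ax|+|xa'|\bigr)+\bigl(|bx|+|xb'|\bigr)=|ab|+|a'b'|,
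\]
where the triangle inequality is strict because no three vertices are collinear.
Replacing $f$ and $g$ by $ab$ and $a'b'$ gives a longer perfect matching, a
contradiction.
\end{proof}

The second lemma is the result of Erd\H{o}s and Hanani mentioned above. We prove it
with the standard construction of a transversal design.

\begin{lem}[\cite{EH}]\label{lem:cliques}
For each fixed $r\ge2$, some $K_r$-packing of $K_n$ misses $o(n^2)$ edges.
\end{lem}

\begin{proof}
Let $u(n)$ be the least number of edges missed by a $K_r$-packing of $K_n$. For
$n\ge r$, take the largest $m\le n/r$ with $m\equiv1\pmod{r!}$, so that
$n-rm=O(1)$. Arrange $rm$ of the vertices in rows $\{i\}\times\Z_m$, where
$1\le i\le r$. For all $a,b\in\Z_m$, take the clique on
$\{(i,a+ib):1\le i\le r\}$. When $i\ne j$, the difference $i-j$ is invertible modulo
$m$, so each edge between rows $i$ and $j$ lies in exactly one of these cliques.
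Packing each row optimally now gives $u(n)\le r\,u(m)+O(n)$. After dividing by
$n^2$, we see that the finite number $\delta=\limsup u(n)/n^2$ satisfies
$\delta\le\delta/r$. Thus $\delta=0$.
\end{proof}

\begin{restated}
The sets $\P(C_3)$, $\P(C_4)$, and $\P(\Theta_1)$ are geometric-packable. If $G$
is any planar Hamiltonian graph for which $\P(G)$ is geometric-packable, then
$G\in\{C_3,C_4,\Theta_1,\Theta_2,\Theta_3,\Theta_4\}$.
\end{restated}

\begin{proof}
The second statement is Lemma~\ref{lem:heavy} combined with
Proposition~\ref{prop:list}. For the first, let $D_n$ be any drawing of $K_n$. All
triangles are plane, so Lemma~\ref{lem:cliques} with $r=3$ handles $C_3$.

For $C_4$, discard one vertex if $n$ is odd, and let $M$ be a longest perfect
matching on the remaining vertices. Each remaining edge outside $M$ lies in
$Q(f,g)$ for exactly one pair $\{f,g\}\subseteq M$. By Lemma~\ref{lem:matching},
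these cycles form a $\P(C_4)$-packing of $D_n$, and it misses fewer than $3n/2$
edges.

For $\Theta_1$, consider any copy of $K_6$ in $D_n$, and let $\{f,g,h\}$ be a
longest perfect matching of this copy. Its fifteen edges are partitioned by
\[
Q(f,g)+f,\qquad Q(g,h)+g,\qquad Q(h,f)+h,
\]
as in Figure~\ref{fig:six}. Each part is a $4$-cycle with a chord. The cycle is
plane by Lemma~\ref{lem:matching}, and the chord shares an endpoint with each edge
of the cycle. So each part is a plane copy of $\Theta_1$. Now apply
Lemma~\ref{lem:cliques} with $r=6$ and split every clique in this way.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\foreach \s/\t/\lab in {0/0/{Q(f,g)+f},4/60/{Q(g,h)+g},8/120/{Q(h,f)+h}}{
\begin{scope}[xshift=\s cm]
\begin{scope}[rotate=\t]
\draw (0:1.1)--(60:1.1)--(180:1.1)--(240:1.1)--cycle;
\draw[red,line width=2pt] (0:1.1)--(180:1.1);
\end{scope}
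\foreach \a in {0,60,...,300} \node[vx] at (\a:1.1) {};
\node at (0,-1.5) {\footnotesize $\lab$};
\end{scope}}
\end{tikzpicture}
\caption{The three plane copies of $\Theta_1$ in $\K_6$. The bold edges form the
longest perfect matching. The same rule works for any six points in general
position.}
\label{fig:six}
\end{figure}

\section{Concluding Remarks}\label{sec:remarks}

We end with three remarks, none of which is needed for Theorem~\ref{thm:main}.

\begin{enumerate}
\item The $\P(\Theta_1)$-packings in~\cite{CNVW} miss $O(n\log n)$ edges. By
Wilson's theorem~\cite{Wilson}, $K_n$ has a perfect $K_6$-packing for every
sufficiently large $n\equiv1,6\pmod{15}$. For these $n$, splitting the cliques
shows that every drawing of $K_n$ has a \emph{perfect} $\P(\Theta_1)$-packing. For
other large $n$, we may discard at most nine vertices, and so miss only $O(n)$
edges.

\item Section~\ref{sec:negative} uses only the drawings $\K_n$, so it also proves
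the negative part of the classification for convex drawings
in~\cite[Theorem~4]{CNVW}. The case of $\Theta_2$ in that theorem can be shortened
as well. Label the vertices of $\K_{15}$ cyclically by $\Z_{15}$, and take the
pentagon $0,1,6,9,13$ with chords $\{0,6\}$ and $\{6,13\}$. Its edges realize each
cyclic distance $1,\dots,7$ once, so its fifteen rotations pack $\K_{15}$
perfectly. Crossings among points of a circle depend only on their cyclic order.
Hence Lemma~\ref{lem:cliques} with $r=15$ gives $\P(\Theta_2)$-packings of $\K_n$
that miss $o(n^2)$ edges.

\item It is conjectured in~\cite{CNVW} that $\P(\Theta_2)$, $\P(\Theta_3)$, and
$\P(\Theta_4)$ are geometric-packable, and we do not settle this. Is there an
$r\ge5$ such that every drawing of $K_r$ has a perfect $\P(\Theta_2)$-packing? By
Lemma~\ref{lem:cliques}, one such $r$ would prove the conjecture for $\Theta_2$.
\end{enumerate}

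\end{document}
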